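\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{corollary}{Corollary}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title{A prime plus a product of two small factors:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Baker and Harman proved that, for each $\epsilon>0$, all large integers $n$ have the
form $p+ab$ with $p$ prime, $a,b\le p^{\frac12-\delta}$ and $ab\le n^{0.55+\epsilon}$.
We give a short proof of this, with $\delta=\frac1{200}$. It needs no information on
primes in short intervals beyond a known lower bound for their number. The primes that
fail to give a representation are counted by the classical sieve bound for prime pairs.

\vskip6pt
\noindent
MSC (2020): 11P32 (Primary), 11N36 (Secondary).
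\end{abstract}

\section{Introduction}

A question of M.~Car led Heath-Brown \cite{HB} to study the equation
\begin{equation}\label{1.1}
n=p+ab,
\end{equation}
to be solved in a prime $p$ and positive integers $a,b$ with
\begin{equation}\label{1.2}
\max(a,b)\le p^{\frac12-\delta},\qquad ab\le n^{\theta}.
\end{equation}
He found that for each $\theta>\frac34$ there is a solution for all large $n$, with a
fixed $\delta>0$. Baker and Harman \cite{BH} extended the range to $\theta>0.55$; their
introduction also discusses an intermediate claim by L\"u and Ren. Our purpose is to give
a simple proof of their theorem, with an explicit value of $\delta$.

\begin{theorem}\label{T1}
Let $\epsilon>0$, $\theta=0.55+\epsilon$ and $\delta=\frac1{200}$. For all sufficiently
large $n$, the equation \eqref{1.1} has a solution satisfying \eqref{1.2}.
\end{theorem}

The proofs in \cite{HB} and \cite{BH} start from primes $p$ close to $n$ for which $n-p$
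has a divisor of a prescribed size. This calls for a theorem of Bombieri's type in short
intervals. To reach $0.55$, Baker and Harman establish such a theorem for a minorant of
the primes. They use mean values of Dirichlet polynomials and numerical integration to
construct one prime-detecting sieve, and then intersect it with the sieve of Baker,
Harman and Pintz \cite{BHP}.

We count the primes that fail instead. If $p$ lies in $(n-n^\theta,n)$ and gives no
solution, then $n-p=uq$ with $q$ a prime exceeding $p^{\frac12-\delta}$. For each $u$ this
is a question about prime pairs, in which $q$ runs over an initial segment of the primes.
The short interval has disappeared, and a standard upper bound sieve yields the following
estimate.

\begin{theorem}\label{T2}
Fix $0<\beta<\theta<1$. Let $E(n)$ be the number of primes $p\in(n-n^\theta,n)$ such that
$n-p$ has a prime factor greater than $p^\beta$. Then, as $n\to\infty$,
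\[
E(n)\le\left(\frac{4(\theta-\beta)}{\beta^2}+o(1)\right)\frac{n^\theta}{\log n}.
\]
\end{theorem}

At $\theta=0.55$, $\beta=\frac12$ the constant is $0.8$. On the other hand, for $\theta$
just above $0.55$ the interval is known to contain at least $0.99\,n^\theta/\log n$ primes
(Lemma~\ref{L3} below). Theorem~\ref{T1} comes from the gap between these two numbers.

Some result on primes in short intervals is unavoidable, since Theorem~\ref{T1} itself
places a prime in $[n-n^\theta,n)$. The one we quote says nothing about progressions or
about the factors of $n-p$. It is already an ingredient of \cite{BH}, where the details of
its proof are needed; we use only its statement. The theorem of Bombieri's type in
\cite{BH} is of separate interest, and we neither use nor reprove it.

Since only a count of primes is needed, we may also insert the bound of Lou and Yao
\cite{LY92}, which covers slightly shorter intervals.

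\begin{corollary}
Theorem~\ref{T1} remains true with $\frac6{11}=0.5454\ldots$ in place of $0.55$.
\end{corollary}

\noindent
We take the bound in \cite{LY92} as published and have not rechecked its numerical work.
Theorem~\ref{T1} does not depend on it.

The idea of writing a shifted prime as $uq$ and sieving for each $u$ goes back to
Erd\H{o}s \cite{Er}, who treated $p-1$. Wooldridge \cite{Wo} made it numerical, and recent
uses may be found in \cite{Bl,DW}. The plan of subtracting a sieve upper bound from the
lower bound $0.99$ of \cite{BHP} appears, for a different problem, in the work of
Matom\"aki, Maynard and Shao \cite{MMS}. Our lemmas are all standard. What appears to be
new is the observation that they suffice for \eqref{1.1}.

Throughout, $p$, $q$ and $\ell$ denote primes, and implied constants are absolute. For
even $k\ge2$ we put
\begin{equation}\label{1.3}
\fS(k)=2\prod_{\ell>2}\left(1-\frac1{(\ell-1)^2}\right)
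\prod_{\substack{\ell\mid k\\ \ell>2}}\frac{\ell-1}{\ell-2}
=\frac{k}{\phi(k)}\prod_{\ell\nmid k}\frac{\ell(\ell-2)}{(\ell-1)^2}.
\end{equation}
Section~2 contains the sieve bound and an average of $\fS$. These give Theorem~\ref{T2} in
section~3, and we deduce Theorem~\ref{T1} and the Corollary in section~4.

\section{Sieve Estimates}

\begin{lemma}\label{L1}
As $X\to\infty$ we have
\[
\#\{q\le X:\ n-uq\ \text{\rm is prime}\}\le(4+o(1))\,\fS(un)\,\frac{X}{\log^2X},
\]
uniformly in coprime positive integers $u,n$ with $un$ even.
\end{lemma}

\begin{proof}
This is \cite[Theorem 3.12]{HR} for the linear form $-uq+n$. The constant $8$ printed
there includes the factor $2$ in \eqref{1.3}.
\end{proof}

The method is that of Bombieri and Davenport \cite{BD}, and we recall why it is uniform.
Selberg's sieve is applied with the primes $\ell\nmid un$. When $(d,un)=1$, the condition
$d\mid n-uq$ puts $q$ in a single reduced class modulo $d$. The ordinary
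Bombieri--Vinogradov theorem is uniform in that class, so the level of distribution is
$X^{\frac12-o(1)}$ whatever the sizes of $u$ and $n$.

Next we check that $\fS(un)$ is at most $1$ on average over $u$.

\begin{lemma}\label{L2}
For $U\ge1$ and $n\ge16$ we have
\[
S:=\sum_{\substack{u\le U\\ (u,n)=1,\ 2\mid un}}\frac{\fS(un)}{u}
\le\log U+O\left((\log\log n)^3\right).
\]
\end{lemma}

\begin{proof}
Put $k=2n$, and write $u=2^jv$ with $v$ odd, so that $(v,k)=1$. If $n$ is even then $j=0$,
and if $n$ is odd then $j\ge1$. In both cases the sum of $2^{-j}$ over the possible $j$
is $1$. By \eqref{1.3},
\[
\fS(un)=\fS(k)\prod_{\ell\mid v}\left(1+\frac1{\ell-2}\right)
=\fS(k)\sum_{d\mid v}\mu^2(d)\prod_{\ell\mid d}\frac1{\ell-2}.
\]
We set $v=dw$, relax the condition $u\le U$ to $w\le U$, and sum over $j$ and $d$. This
gives
\begin{equation}\label{2.1}
S\le\fS(k)\prod_{\ell\nmid k}\left(1+\frac1{\ell(\ell-2)}\right)
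\sum_{\substack{w\le U\\ (w,k)=1}}\frac1w
=\frac{k}{\phi(k)}\sum_{\substack{w\le U\\ (w,k)=1}}\frac1w,
\end{equation}
where the equality comes from the second form of \eqref{1.3}.

For every $d\ge1$ we have $\sum_{t\le U/d}1/t=\log U+O(\log 2d)$. (If $d>U$, the sum is
empty and $\log U<\log d$.) Hence
\[
\sum_{\substack{w\le U\\ (w,k)=1}}\frac1w
=\sum_{d\mid k}\frac{\mu(d)}{d}\sum_{t\le U/d}\frac1t
=\frac{\phi(k)}{k}\log U+O\Biggl(\sum_{d\mid k}\frac{\mu^2(d)\log 2d}{d}\Biggr).
\]
On writing $\log d=\sum_{\ell\mid d}\log\ell$, we see that the sum in the error term is
at most
\[
\prod_{\ell\mid k}\left(1+\frac1\ell\right)
\Biggl(\log2+\sum_{\ell\mid k}\frac{\log\ell}{\ell}\Biggr)\ll(\log\log k)^2.
\]
Here the product is at most $k/\phi(k)\ll\log\log k$. In the sum, the primes
$\ell\le\log k$ contribute $O(\log\log k)$ and the others contribute at most $1$.
Substituting in \eqref{2.1} proves the lemma.
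\end{proof}

\section{Proof of Theorem 1.2}

Let
\[
y=n^\theta,\qquad z=(n/2)^\beta,\qquad U=y/z,
\]
and take $n$ so large that $2<z<y<n/2$. A prime $p$ counted by $E(n)$ exceeds $n/2$, so
\[
p=n-uq\quad\text{with}\quad q>z,\quad uq<y.
\]
In particular $u<U$. The number $(u,n)$ divides $p$ and is less than $p$, so $(u,n)=1$.
Since $p$ and $q$ are odd, $un$ is even. Therefore
\[
E(n)\le\sum_{\substack{u\le U\\ (u,n)=1,\ 2\mid un}}
\#\{q\le y/u:\ n-uq\ \text{is prime}\}.
\]
We apply Lemma~\ref{L1} with $X=y/u$. As $X\ge z$, the term $o(1)$ is uniform in $u$, and
we may replace $\log X$ by $\log z$. Lemma~\ref{L2} then gives
\[
E(n)\le(4+o(1))\,\frac{y}{\log^2z}\left(\log U+O\left((\log\log n)^3\right)\right).
\]
Since $\log U\sim(\theta-\beta)\log n$ and $\log z\sim\beta\log n$, the theorem follows.
\qed

\section{Proof of Theorem 1.1}

\begin{lemma}\label{L3}
Fix $\theta$ with $\frac{11}{20}<\theta\le\frac7{12}$. For all sufficiently large $x$,
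\[
\pi(x)-\pi(x-x^\theta)\ge0.99\,\frac{x^\theta}{\log x}.
\]
\end{lemma}

\begin{proof}
In this form the bound is due to Lou and Yao \cite{LY93}. It is also the case of modulus
$1$ of the short interval estimate of Baker, Harman and Pintz \cite{BHP}, for which see
also \cite[Chapter 10]{Ha}.
\end{proof}

\begin{lemma}\label{L4}
Let $Z\ge1$. A positive integer $m\le Z^{3/2}$ with no prime factor greater than $Z$ is a
product $ab$ of positive integers $a,b\le Z$.
\end{lemma}

\begin{proof}
Let $a$ be the largest divisor of $m$ not exceeding $Z$, and let $b=m/a$. Suppose that
$b>Z$, so that $a<Z^{1/2}$. Take a prime $\ell\mid b$. Since $\ell\le Z$, the choice of
$a$ gives $\ell\le a$. But then $a\ell$ divides $m$ and $a<a\ell\le a^2<Z$, contrary to
the choice of $a$.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{T1}.}
Decreasing $\epsilon$ strengthens the assertion, so we may assume that $\theta\le0.551$.
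Let $\beta=\frac12-\delta=0.495$. Then
\[
\frac{4(\theta-\beta)}{\beta^2}\le\frac{0.224}{0.245025}<0.92.
\]
By Lemma~\ref{L3} and Theorem~\ref{T2}, for large $n$ there are at least
\begin{equation}\label{4.1}
(0.99-0.92)\,\frac{n^\theta}{\log n}-1>0
\end{equation}
primes $p\in(n-n^\theta,n)$ such that $n-p$ has no prime factor greater than $p^\beta$.
(The term $-1$ allows for $n$ itself being prime.) For any one of them,
\[
n-p<n^{\theta}<(n/2)^{0.7425}<p^{3\beta/2}.
\]
Lemma~\ref{L4} with $Z=p^\beta$ now gives $n-p=ab$ with $a,b\le p^\beta$, and
\eqref{1.2} holds. \qed

\medskip
\noindent
\emph{Proof of the Corollary.}
The main theorem of \cite{LY92} states that, for fixed $\theta$ with
$\frac6{11}<\theta\le1$ and all large $x$,
\[
\pi(x)-\pi(x-x^\theta)\ge0.969\,\frac{x^\theta}{\log x}.
\]
The argument above applies to $\frac6{11}<\theta\le0.551$, with $0.969$ in place of
$0.99$ in \eqref{4.1}. \qed

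\end{document}
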